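\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Err}{\mathrm{Err}_2^k(f)}
\newcommand{\CSSS}{\texttt{CSSS}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Second Moment Analysis of Countsketch with Bounded Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Countsketch estimates the frequencies of a turnstile stream using counters of $\Theta(\log n)$ bits. Jayaram and Woodruff showed that much shorter counters suffice when the final $L_1$ norm is at least a $1/\alpha$ fraction of the number of updates. Their data structure feeds each row of Countsketch a sample of the stream. It uses $O(\log(\alpha\log(n)/\eps))$ bits per counter and adds an error of $O(\eps\|f\|_1)$. Their analysis controls the $L_2$ tail of the sample through fourth moments and Bernstein's inequality.

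We prove this theorem with one second moment calculation. It is the usual calculation for Countsketch, in which sampling contributes a single extra term. The proof gives better constants and shows that $O(\alpha^2/\eps^2)$ samples per row are enough, independently of $n$. It also allows hash functions whose seeds fit within the stated space. The bounds for inner products and heavy hitters follow with little further work.
\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and must summarize it in far less space than it would take to store. In the \emph{general turnstile} model, the input is a sequence of updates $(i_t,\Delta_t)$, $t\in[m]$, each of which adds an integer $\Delta_t$ to coordinate $i_t$ of an initially zero \emph{frequency vector} $f\in\R^n$. The stream is \emph{strict turnstile} if no coordinate ever becomes negative. Negative updates often cost a factor of $\log n$ in space, and the hard instances cancel almost everything they insert. Jayaram and Woodruff \cite{JW18} proposed measuring the amount of cancellation by a parameter.

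\begin{definition}[\cite{JW18}]
Let $\alpha\ge1$. A stream with final frequency vector $f$ has the ($L_1$) \emph{$\alpha$-property} if $\sum_t|\Delta_t|\le\alpha\|f\|_1$.
\end{definition}

Their central tool for such streams is the Count-Sketch Sampling Simulator (\CSSS), a sampled version of the Countsketch of Charikar, Chen and Farach-Colton \cite{CCF}. Write $\Err$ for the $L_2$ distance from $f$ to the nearest $k$-sparse vector. Theorem 1 of \cite{JW18} states that \CSSS, with $6k$ columns and $O(\log n)$ rows, uses $O(k\log(n)\log(\alpha\log(n)/\eps))$ bits and with high probability returns a vector $y^*$ such that
\begin{equation}\label{eq:JW}
\begin{gathered}
\|y^*-f\|_\infty\le 2\big(k^{-1/2}\Err+\eps\|f\|_1\big),\\
\Err\le\|f-\hat y\|_2\le5\big(\Err+k^{1/2}\eps\|f\|_1\big).
\end{gathered}
\end{equation}
Here $\hat y$ is the best $k$-sparse approximation to $y^*$. Their heavy hitters algorithm and their $L_1$ sampler are both built on this theorem.

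\subsection{Our Contributions}

We give a short proof of \eqref{eq:JW} and of the space bound, for the same data structure (Theorem \ref{thm:main}). Its only probabilistic tools are Markov's inequality and the Chernoff bound. In particular, it does not assume the Countsketch guarantee. It also yields the improvements listed in Figure \ref{fig:results}.

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Theorem 1 of \cite{JW18} & Theorem \ref{thm:main} below\\ \hline
Samples per row & $\Theta(\alpha^2(\eps^{-6}\log n+\eps^{-2}\log^3n))$ & $O(\alpha^2\eps^{-2})$\\ \hline
Constants in \eqref{eq:JW} & $2$ and $5$ & $1$ and $4$\\ \hline
Hash functions & $4$-wise independent & almost pairwise independent\\ \hline
Space analysis covers & the table & the table and the hash seeds\\ \hline
\end{tabular}
\caption{The two analyses of \CSSS. Ours also applies with the sample size and the hash functions of \cite{JW18}.}\label{fig:results}
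\end{figure}

The last line of the table matters when $k$ is small, since storing $4$-wise independent functions for every row takes $\Theta(\log^2n)$ bits. We also reprove the inner product theorem of \cite{JW18} (Section \ref{sec:ip}) and derive their heavy hitters bounds (Section \ref{sec:hh}).

Sampling and sketching have been combined in several other works. Rusu and Dobra \cite{RD} compute the variance of join size sketches built on samples. NitroSketch \cite{Nitro} samples the rows of Countsketch independently and analyzes the result through its variance. Its goal is speed on insertion-only streams, and it widens the table without shortening the counters. These two works are the closest to ours in method. The closest in purpose is that of Ben Basat, Einziger, Mitzenmacher and Vargaftik \cite{BEMV}. For positive updates, they prove a tail bound for each sampled counter and add its error to that of the underlying sketch. This idea can be adapted to \CSSS{} (Remark \ref{rem:shared}), but it needs a concentration argument on top of the whole Countsketch analysis, and a factor of $\log n$ more samples. Sketch entries are compressed by approximate counting and rounding in \cite{JW19}. Deterministic algorithms for bounded deletions, with space linear in $\alpha$, appear in \cite{Zhao}. We know of no published proof of \eqref{eq:JW} other than the original argument.

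\subsection{Our Techniques}

Let $s$ be the rescaled sample seen by one row. The proof in \cite{JW18} applies the Countsketch guarantee to $s$, and must then compare the tail of $s$ with the tail of $f$. To do so, it proves concentration for every coordinate, divides the coordinates into big and small ones, and bounds $\sum s_i^2$ over the small ones with high probability. The last step is where the fourth moments arise.

We never consider the tail of $s$. A row has to succeed only with constant probability, so it is enough to control the sampling noise $s-f$ in mean square. Each update adds a known amount to the variance, and with about $S$ samples the total is at most $\alpha^2\|f\|_1^2/S$. We set aside the top $k$ coordinates of $f$, as in \cite{CCF}, and take the second moment of the remaining error over the hashing and the sampling together. The median of the rows then suppresses both kinds of error at once.

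\subsection{Preliminaries}

We follow the conventions of \cite{JW18}. A large update is treated as a run of unit updates, so $\Delta_t\in\{1,-1\}$ and the $\alpha$-property reads $m\le\alpha\|f\|_1$. We assume that $1\le m\le\poly(n)$, that $\eps\in(0,1)$, and that $k$ is a positive integer. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance. Logarithms are in base $2$.

The \emph{top $k$} indices of a vector are those of its $\min\{k,n\}$ entries of largest magnitude, with ties broken arbitrarily. For $H\subseteq[n]$, the vector $f_H$ equals $f$ on $H$ and is zero elsewhere. Thus if $H$ consists of the top $k$ indices of $f$, then $f_H$ is a best $k$-sparse approximation to $f$ and $\Err=\|f-f_H\|_2$.

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $X$ is a sum of independent indicator variables with $\E[X]\le\mu$, and $0<\gamma\le1$, then $\Pr[|X-\E[X]|\ge\gamma\mu]\le2e^{-\gamma^2\mu/3}$.
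\end{fact}

\section{Frequency Estimation via Second Moments}\label{sec:freq}

We need only the following property of sampling.

\begin{lemma}[Variance Lemma]\label{lem:var}
Keep each of the $m$ updates independently with probability $2^{-p}$, and let $s$ be $2^p$ times the frequency vector of the kept updates. Then the coordinates of $s$ are independent, $\E[s]=f$, and $\sum_i\Var(s_i)=m(2^p-1)$.
\end{lemma}
\begin{proof}
Update $t$ contributes only to $s_{i_t}$. Its contribution has mean $\Delta_t$ and variance $2^p-1$, and the $m$ contributions are independent.
\end{proof}

\subsection{Analysis of the Sampling Simulator}

The data structure is shown in Figure \ref{fig:csss}.\footnote{The pseudocode of \cite{JW18} prints the halving times as $2^r\log(S)+1$. We use $2^rS+1$, which gives the sampling rate $2^{-p}\ge S/(2m)$ stated and used there.} Each row has two independent hash functions $h:[n]\to[6k]$ and $g:[n]\to\{1,-1\}$. We ask only that, for all $i\ne j$,
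\begin{equation}\label{eq:hash}
\Pr[h(i)=h(j)]\le\frac1{5k}\qquad\text{and}\qquad\big|\E[g(i)g(j)]\big|\le\frac{\eps^2}{10}.
\end{equation}
For the $4$-wise independent functions of \cite{JW18}, these two quantities are $1/(6k)$ and $0$. The slack in \eqref{eq:hash} also admits a standard family with seeds of $O(\log(k\log(n)/\eps))$ bits, which we verify in Appendix \ref{app:hash}.

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{\CSSS{} \cite{JW18}

\textbf{Input:} $k$, $\eps$, and an integer $S$ with $10\alpha^2/\eps^2\le S\le\poly(\alpha\log(n)/\eps)$.
\begin{enumerate}[topsep=2pt,itemsep=0pt]
\item \textbf{Initialization:} Set $p\leftarrow0$ and $d=\Theta(\log n)$. Independently for each row $r\in[d]$, draw $h_r,g_r$ satisfying \eqref{eq:hash}. Create counters $a^+_{r,b}=a^-_{r,b}=0$ for $b\in[6k]$.
\item \textbf{On update $(i_t,\Delta_t)$:}
\begin{enumerate}[topsep=0pt,itemsep=0pt]
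\item If $t=2^{p+1}S+1$, replace each counter $a$ by an independent draw from $\Bin(a,1/2)$ and increase $p$ by one.
\item Each row $r$ independently samples the update with probability $2^{-p}$. If it does, it increments $a^+_{r,h_r(i_t)}$ when $\Delta_tg_r(i_t)=1$, and $a^-_{r,h_r(i_t)}$ otherwise.
\end{enumerate}
\item \textbf{On query $j$:} With $A_{r,b}=2^p(a^+_{r,b}-a^-_{r,b})$, return $y^*_j=\operatorname{median}_{r\in[d]}\,g_r(j)A_{r,h_r(j)}$.
\end{enumerate}}}
\caption{The Count-Sketch Sampling Simulator. The value of $S$ used in \cite{JW18} lies in the allowed range.}\label{fig:csss}
\end{figure}

Step 2(a) is the downsampling of Gibbons and Matias \cite{GM}. Think of each increment as placing a token in a counter, and of step 2(a) as discarding each token on a fair coin flip. An update that was offered to a row at rate $2^{-p'}$ then has a token there at the current level $p$ with probability $2^{-p'}2^{-(p-p')}=2^{-p}$. These events are independent over updates and rows, and independent of the hash functions. So the rows are independent, and each has the form (dropping the index $r$)
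\begin{equation}\label{eq:row}
A_b=\sum_{i\,:\,h(i)=b}g(i)s_i,
\end{equation}
where $s$ is as in Lemma \ref{lem:var} and is independent of $h$ and $g$. After $t$ updates we have $(2^p-1)S\le t\le2^{p+1}S$. Lemma \ref{lem:var} and the $\alpha$-property therefore give
\begin{equation}\label{eq:noise}
\sum_i\Var(s_i)\le\frac{m^2}{S}\le\frac{\eps^2}{10}\|f\|_1^2.
\end{equation}
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:row}
Let $\eta=(\Err^2/k+\eps^2\|f\|_1^2)^{1/2}$. For each row and each $j\in[n]$,
\[\Pr\big[\,|g(j)A_{h(j)}-f_j|>\eta\,\big]\le2/5.\]
\end{lemma}
\begin{proof}
Let $H$ be the top $k$ indices of $f$, let $u=f-f_{H\cup\{j\}}$, and let $c_i$ indicate that $h(i)=h(j)$. Define
\[W=\sum_ic_i\,g(i)\,(u_i+s_i-f_i).\]
By \eqref{eq:hash} and a union bound, with probability at least $4/5$ we have $c_i=0$ for all $i\in H\setminus\{j\}$. In that case \eqref{eq:row} reads $A_{h(j)}=g(j)f_j+W$, so the error of the row is $|W|$.

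The variables $u_i+s_i-f_i$ have means $u_i$, and are independent of one another and of $h,g$. Hence, with no conditioning,
\begin{align*}
\E[W^2]&=\sum_i\E[c_i]\,u_i^2+\sum_i\E[c_i]\,\Var(s_i)+\sum_{i\ne l}\E[c_ic_l]\,\E[g(i)g(l)]\,u_iu_l\\
&\le\frac{\Err^2}{5k}+\frac{\eps^2}{10}\|f\|_1^2+\frac{\eps^2}{10}\|f\|_1^2=\frac{\eta^2}5.
\end{align*}
For the first sum we used \eqref{eq:hash}, $u_j=0$ and $\|u\|_2\le\Err$. For the second we used \eqref{eq:noise}, and for the third \eqref{eq:hash} and $\|u\|_1\le\|f\|_1$. By Markov's inequality, $\Pr[|W|>\eta]\le1/5$. Adding the two failure probabilities proves the lemma.
\end{proof}

Passing from point estimates to a sparse approximation is a standard deterministic step (see, e.g., \cite{CM}).

\begin{lemma}\label{lem:top}
If $\|y-f\|_\infty\le\eta$ and $J$ is the top $k$ indices of $y$, then $\|f-y_J\|_2\le\Err+3\sqrt k\,\eta$.
\end{lemma}
\begin{proof}
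Let $H$ be the top $k$ indices of $f$, and match each $i\in H\setminus J$ with a distinct $i'\in J\setminus H$. Since $|y_i|\le|y_{i'}|$, we have $|f_i|\le|f_{i'}|+2\eta$. Up to order, $f-f_J$ is obtained from $f-f_H$ by replacing each $f_{i'}$ with $f_i$. This raises at most $k$ magnitudes, each by at most $2\eta$, so $\|f-f_J\|_2\le\Err+2\sqrt k\,\eta$. Now add $\|f_J-y_J\|_2\le\sqrt k\,\eta$.
\end{proof}

\begin{theorem}\label{thm:main}
On a general turnstile stream with the $\alpha$-property, \CSSS{} with $6k$ columns and $O(\log n)$ rows returns $y^*$ such that w.h.p.
\begin{gather*}
\|y^*-f\|_\infty\le k^{-1/2}\Err+\eps\|f\|_1,\\
\Err\le\|f-\hat y\|_2\le4\,\Err+3k^{1/2}\eps\|f\|_1,
\end{gather*}
where $\hat y$ is the best $k$-sparse approximation to $y^*$. Apart from its hash functions, it uses $O(k\log(n)\log(\alpha\log(n)/\eps))$ bits. With the functions of Appendix \ref{app:hash}, this bound includes the seeds.
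\end{theorem}
\begin{proof}
If $|y_j^*-f_j|>\eta$, then at least $d/2$ rows err by more than $\eta$ on $j$. By Lemma \ref{lem:row} and Fact \ref{fact:chernoff} with $\mu=2d/5$ and $\gamma=1/4$, this has probability at most $2e^{-d/120}$. Take $d$ to be a large enough multiple of $\log n$. A union bound over $j$ shows that w.h.p.\ $\|y^*-f\|_\infty\le\eta\le k^{-1/2}\Err+\eps\|f\|_1$. The upper bound on $\|f-\hat y\|_2$ now follows from Lemma \ref{lem:top}, and the lower bound holds because $\hat y$ is $k$-sparse.

It remains to bound the space. After $t$ updates, the number of tokens in the table is distributed as $\Bin(dt,2^{-p})$, which has mean at most $2dS$. By Fact \ref{fact:chernoff}, the probability that it ever reaches $4dS$ is at most $2me^{-2dS/3}$, and we abort in this low probability event. So each of the $12kd$ counters takes $O(\log(dS))=O(\log(\alpha\log(n)/\eps))$ bits. Storing $t$ and $p$ takes $O(\log n)$ bits, and the seeds from Appendix \ref{app:hash} take $O(d\log(k\log(n)/\eps))$ bits. Both are within the stated bound.
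\end{proof}

\begin{remark}\label{rem:shared}
The text of \cite{JW18} specifies that the rows sample independently, but its pseudocode can also be read as using one coin for all rows in step 2(b). That variant satisfies \eqref{eq:JW} too, provided $S\ge C\alpha^2\eps^{-2}\log n$ for a large constant $C$, as is the case in \cite{JW18}. We argue counter by counter, following \cite{BEMV}. Fix the hash functions. At all times each counter is binomial with mean at most $2S$, and at most $2nd$ counters are ever used. By Fact \ref{fact:chernoff} with $\gamma=\eps/(8\alpha)$, w.h.p.\ they all stay within $2\gamma S$ of their means, which gives the space bound. Either $p=0$ and the table is exact, or $2^p\le m/S$. So every $A_{r,b}$, and hence every median, is within $4\gamma m\le\eps\|f\|_1/2$ of its value without sampling. The case $s=f$ of the proof above then gives $\|y^*-f\|_\infty\le\eta+\eps\|f\|_1/2$ w.h.p., and Lemma \ref{lem:top} completes \eqref{eq:JW}.
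\end{remark}

\subsection{Inner Products}\label{sec:ip}

We next estimate $\langle f,f'\rangle$ for two streams with the $\alpha$-property. Theorem 2 of \cite{JW18} achieves error $O(\eps)\|f\|_1\|f'\|_1$, and its proof again uses the fourth moment bound. We instead combine Lemma \ref{lem:var} with the standard first moment bound for one row of Countsketch (see \cite{LPT}). The space allowed may now be less than $\log n$ bits, which is too little to store $t$. We therefore let $p$ evolve as a Morris counter \cite{Morris}.

\begin{theorem}\label{thm:ip}
There is a one-pass algorithm that, for general turnstile streams $f,f'$ with the $\alpha$-property, outputs $\langle f,f'\rangle\pm O(\eps)\|f\|_1\|f'\|_1$ with probability at least $11/13$, using $O(\eps^{-1}\log(\alpha\log(n)/\eps))$ bits.
\end{theorem}
\begin{proof}
Let $k=\lceil1/\eps\rceil$, and let $S$ be the least power of two that is at least $10\alpha^2/\eps^2$. Draw one pair $h,g$ as in Appendix \ref{app:hash}, and use it to run one row of \CSSS{} on each stream. In each row, trigger step 2(a) by a fresh coin of bias $2^{-p}/S$ at every update, in place of the test on $t$. Output $\langle A,A'\rangle$, where $A,A'$ are the two rescaled rows.

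Write \eqref{eq:row} as $A=\Phi s$. The columns of the matrix $\Phi$ are unit vectors, so $\|\Phi f\|_2\le\|f\|_1$. Let $e=A-\Phi f$ and $e'=A'-\Phi f'$. The sequence of levels is independent of the hash functions and of the sampling and discarding coins. Conditioned on it and on $\Phi$, Lemma \ref{lem:var} applies and shows that $\|e\|_2^2$ has mean $\sum_i\Var(s_i)=m(2^p-1)$. Each update increases $\E[2^p]$ by exactly $1/S$, so at the end $\E[2^p]=1+m/S$. Thus
\[\E[\|e\|_2^2]=m^2/S\le\eps^2\|f\|_1^2/10,\]
and similarly for $e'$. Moreover,
\[\E\big[|\langle\Phi f,\Phi f'\rangle-\langle f,f'\rangle|\big]\le\sum_{i\ne j}\Pr[h(i)=h(j)]\,|f_i||f'_j|\le\frac\eps5\|f\|_1\|f'\|_1.\]
Apply Markov's inequality to these three expectations. With probability at least $97/100$, we have $\|e\|_2\le4\eps\|f\|_1$ and $\|e'\|_2\le4\eps\|f'\|_1$, and the hashing error is at most $20\eps\|f\|_1\|f'\|_1$. Expanding $\langle\Phi f+e,\Phi f'+e'\rangle$ and using Cauchy--Schwarz gives
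\[|\langle A,A'\rangle-\langle f,f'\rangle|\le(20\eps+8\eps+16\eps^2)\|f\|_1\|f'\|_1.\]

To bound the space, let $L=O(\log n)$ be an upper bound on $\log(1+m)$ for both streams. By Jensen's inequality, the expected number of triggers in a row is $\E[p]\le L$. An update is at most $S$ times as likely to be sampled as to trigger step 2(a), so the row creates at most $SL$ tokens in expectation. We abort if $p$ exceeds $100L$ or a counter exceeds $100SL$, which has probability at most $2/100$ per stream. The total failure probability is at most $7/100<2/13$. Each of the $O(1/\eps)$ counters, levels and seeds then takes $O(\log(\alpha\log(n)/\eps))$ bits. The same space suffices to simulate the biased coins by counting consecutive heads of a fair coin.
\end{proof}

\section{$L_1$ Heavy Hitters}\label{sec:hh}

In the $\eps$-heavy hitters problem, the output must include each $i$ with $|f_i|\ge\eps\|f\|_1$ and exclude each $i$ with $|f_i|<(\eps/2)\|f\|_1$. For completeness we include the reduction of \cite{JW18} from this problem to point queries. It needs a value $R=(1\pm1/8)\|f\|_1$. In a strict turnstile stream we can take $R=\sum_t\Delta_t$, and otherwise we use the following.

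\begin{fact}[\cite{KNW}]\label{fact:l1}
In a general turnstile stream, a value $R=(1\pm1/8)\|f\|_1$ can be computed with probability $1-\delta$ in $O(\log(n)\log(1/\delta))$ bits, for any $\delta\in(0,1/2)$.
\end{fact}

\begin{theorem}
For strict turnstile streams with the $\alpha$-property, the $\eps$-heavy hitters problem can be solved w.h.p.\ in $O(\eps^{-1}\log(n)\log(\alpha\log(n)/\eps))$ bits. The same holds for general turnstile streams with the $\alpha$-property, with $O(\log(n)\log(1/\delta))$ more bits and an added failure probability of $\delta$.
\end{theorem}
\begin{proof}
Run \CSSS{} with $k=\lceil16/\eps\rceil$ and accuracy $\eps/16$. Entries of $f$ outside the top $k$ have magnitude at most $\|f\|_1/k$, so $\Err^2\le\|f\|_1^2/k$. Theorem \ref{thm:main} then gives $\|y^*-f\|_\infty\le\eps\|f\|_1/8$. Hence $|y_i^*|\ge\frac78\eps\|f\|_1$ for the items we must include, and $|y_i^*|<\frac58\eps\|f\|_1$ for those we must exclude. The threshold $\frac34\eps R$ lies between $\frac{21}{32}\eps\|f\|_1$ and $\frac{27}{32}\eps\|f\|_1$, so it separates the two cases.
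\end{proof}

\section{Conclusion}

For point queries and inner products, the $\alpha$-property is needed for a single inequality: a sample of about $S$ updates satisfies $\E[\|s-f\|_2^2]\le\alpha^2\|f\|_1^2/S$. A row of Countsketch preserves this mean square error, so no further information about the sample is required. We have not revisited the $L_1$ sampler, the norm estimators, the support sampler or the lower bounds of \cite{JW18}. The $L_1$ sampler also uses the fourth moment bound, to estimate the tail error, and it is a natural next candidate for simplification.

\appendix

\section{Hash Functions with Short Seeds}\label{app:hash}

It is classical that almost pairwise independence needs seeds only doubly logarithmic in $n$ \cite{NN,AGHP}. We use a polynomial fingerprint followed by a Carter--Wegman hash \cite{CW}. A similar reduction of the universe, modulo a random prime, appears in the inner product algorithm of \cite{JW18}.

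\begin{lemma}\label{lem:hash}
There are independent random functions $h,g$ satisfying \eqref{eq:hash} that can be stored and evaluated in $O(\log(k\log(n)/\eps))$ bits.
\end{lemma}
\begin{proof}
Let $\ell=\lceil\log n\rceil$ and $Q=\lceil30k\ell/\eps^2\rceil$, and fix a prime $q\in[Q,2Q]$. Let $P_i$ be the polynomial over $\mathbb F_q$ whose coefficients are the $\ell$ binary digits of $i-1$. For a range size $w$, draw $x,a,b$ independently and uniformly from $\mathbb F_q$, and set
\[\phi_w(i)=\big((aP_i(x)+b)\bmod q\big)\bmod w.\]
Fix $i\ne j$. The polynomials $P_i$ and $P_j$ are distinct, so $P_i(x)=P_j(x)$ with probability at most $(\ell-1)/q$. For any other $x$, the pair $(aP_i(x)+b,\,aP_j(x)+b)$ is uniform on $\mathbb F_q^2$. Each residue class modulo $w$ has $\lfloor q/w\rfloor$ or $\lceil q/w\rceil$ members in $\{0,\dots,q-1\}$, so this pair collides modulo $w$ with probability within $1/q$ of $1/w$. Hence
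\[\Big|\Pr[\phi_w(i)=\phi_w(j)]-\frac1w\Big|\le\frac\ell q\le\frac{\eps^2}{30k}.\]
Take $h=1+\phi_{6k}$ and $g=(-1)^{\phi_2}$, with independent seeds. Then $\Pr[h(i)=h(j)]\le\frac1{6k}+\frac1{30k}=\frac1{5k}$, and $|\E[g(i)g(j)]|=|2\Pr[\phi_2(i)=\phi_2(j)]-1|\le\eps^2/15$. The seeds consist of six elements of $\mathbb F_q$, and Horner's rule evaluates $P_i(x)$ in $O(\log q)$ bits while reading the digits of the item.
\end{proof}

\end{document}
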